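\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Generic steady-state bifurcations of networks]{A classification of the generic steady-state bifurcations of networks with asymmetric inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coupled cell network, asymmetric inputs, steady-state bifurcation, contact equivalence, synchrony pattern}
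\subjclass[2020]{Primary: 34C23; Secondary: 37G10, 58K40}

\begin{document}

\begin{abstract}
We determine which one-parameter steady-state bifurcations from a fully synchronous equilibrium occur robustly in homogeneous networks with asymmetric inputs and one-dimensional cells. Up to contact equivalence and the removal of regular variables, they are exactly the bifurcation problems of finite codimension that can be defined over the real algebraic numbers. Each of them, whatever its corank and codimension, is the only generic bifurcation at some eigenvalue of a strongly connected network with two inputs per cell. Regular networks give the same list. We also show that any set of synchrony patterns on a given set of cells is the set of bifurcating patterns of some network, and that deciding whether a synchrony-breaking branch exists is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

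A coupled cell system is a system of ordinary differential equations whose form is dictated by a directed graph. We use the framework of Stewart, Golubitsky and Pivato~\cite{SGP03}, Golubitsky, Stewart and T\"or\"ok~\cite{GST05} and Field~\cite{F04}. In a network with $k$ asymmetric inputs, every cell receives one arrow of each of $k$ types. In a regular network of valency $k$, every cell receives $k$ arrows of a single type. All cells are governed by the same function, and here their state is a real number.

Suppose that a fully synchronous equilibrium depends on a parameter and that a real eigenvalue crosses zero. Without the network structure, the generic bifurcation from a trivial branch would be transcritical. A network can make other, more degenerate, bifurcations generic, and the classification problem asks for the list of them.

The list is known for several families of networks. Leite and Golubitsky~\cite{LG06} treated regular three-cell networks of valency at most two. Aguiar, Dias and Soares~\cite{ADS} proved branching theorems for three kinds of critical eigenvalue in networks with asymmetric inputs, and used them to classify the three-cell networks with one, two or six inputs. Rink and Sanders~\cite{RS14} introduced hidden symmetries and classified the monoid networks with two or three cells; see also \cite{NRS17,Sch18}. Von der Gracht, Nijholt and Rink~\cite{GNR22} settled the case of feedforward networks. For regular networks, general branching results are given by Golubitsky and Lauterbach~\cite{GL09} and Soares~\cite{S17}.

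The work closest to ours is that of Stewart and Golubitsky~\cite{SG11}, continued in~\cite{St14}. They discovered that, even at a simple eigenvalue, the generic bifurcation of a regular network need not be transcritical or a pitchfork. Their examples include a six-cell network whose bifurcation is determined only at degree six.

In this paper we place no restriction on the number of cells, the architecture or the critical eigenvalue, and we find the complete list. A bifurcation problem occurs robustly in some network if and only if it has finite codimension and can be defined over the real algebraic numbers. Moreover, two inputs per cell are enough to obtain every member of the list as the \emph{only} generic bifurcation at an eigenvalue.

\subsection*{Further motivation}

In the singularity theory of Golubitsky and Schaeffer~\cite{GS85}, the codimension of a bifurcation counts the parameters that must be tuned in order to see it. Our result says that any finite amount of tuning can be replaced by wiring. The network is chosen first, and the bifurcation then occurs for all generic cell dynamics. This differs from realization theorems in which the cell dynamics is part of the construction, such as that of Garrido-da-Silva and Soares~\cite{GdS26} for heteroclinic networks.

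The result is of the same kind as the universality theorems of Mn\"ev~\cite{M88} and Vakil~\cite{V06}. From these we take the general plan of encoding addition and multiplication in a combinatorial object. The difficulty specific to networks is that the one available operation is an unknown nonlinear function, so the encoding has to cancel all of its Taylor coefficients up to a given order without knowing them.

\subsection*{Details on the main results of the paper}

The main result is Theorem~\ref{thm:main}, which gives the classification just described, both for networks with asymmetric inputs and for regular networks. Its necessity part is short. For sufficiency we build small networks with terminals, called modules, whose equilibria compute functions of the terminal values. The key step is Proposition~\ref{prop:linear}: in a suitable coordinate, modules perform addition and rational scaling exactly, up to any prescribed order and simultaneously for all cell dynamics satisfying the bifurcation condition. Its proof uses two classical devices, Koenigs linearization and Richardson extrapolation.

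Corollary~\ref{cor:forms} lists some consequences for strongly connected networks with two inputs. At a simple eigenvalue, the normal form $\lambda x-x^r$ is generic in some network for every $r\ge2$. Branches can have any finite set of positive rational growth rates. There may also be no branch at all.

We then turn to the question studied in~\cite{ADS}, namely which synchrony subspaces support a branch. Theorem~\ref{thm:patterns} shows that the set of bifurcating patterns on a given set of cells is completely arbitrary. Theorem~\ref{thm:np} shows that, for two asymmetric inputs, it is NP-hard to decide whether any branch exists.

\subsection*{Organization of the paper}

Section~\ref{sec:back} fixes the definitions. Section~\ref{sec:general} contains two determinacy lemmas and the necessary conditions. Modules are developed in Section~\ref{sec:modules}, and the classification is proved in Section~\ref{sec:class}. Section~\ref{sec:case} deals with synchrony patterns.

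\section{Networks and their bifurcation problems}\label{sec:back}

\subsection{Networks and admissible systems}

A \emph{network $\N$ with $k$ asymmetric inputs} consists of cells $1,\dots,n$ and maps $\sigma_1,\dots,\sigma_k$ from the set of cells to itself. There is an arrow of type $j$ from $\sigma_j(i)$ to $i$. Loops and multiple arrows are allowed. The network is \emph{strongly connected} if every cell can be reached from every other by a directed path.

A smooth germ $f(x_0,x_1,\dots,x_k,\lambda)$ at the origin defines the system $\dot x=f^{\N}(x,\lambda)$ on $\R^n$, where
\[
f^{\N}(x,\lambda)_i=f(x_i,x_{\sigma_1(i)},\dots,x_{\sigma_k(i)},\lambda).
\]
As in~\cite{ADS}, we always assume $f(0,\lambda)\equiv0$, so that $x=0$ is a trivial branch of equilibria. A \emph{regular network of valency $k$} is given by the same data, but $f$ is required to be symmetric in $x_1,\dots,x_k$.

A \emph{polydiagonal} is a subspace defined by equalities of coordinates. It is a \emph{synchrony subspace} if every $f^{\N}$ leaves it invariant. This holds whenever equal cells receive equal inputs of each type.

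\subsection{Bifurcation conditions}

Let $f_j$ be the derivative of $f$ with respect to $x_j$ at the origin, and put $(A_jx)_i=x_{\sigma_j(i)}$. The Jacobian of $f^{\N}$ at the origin is $J=f_0\Id+\sum_{j\ge1}f_jA_j$.

\begin{Def}
Let $\Omega$ be a non-empty open set of allowed values of $(f_1,\dots,f_k)$. Let $\nu:\Omega\to\R$ be a continuous function whose value is an eigenvalue of $\sum_{j\ge1}f_jA_j$. We call $\mu=f_0+\nu$ a \emph{real network eigenvalue}, and we write $\V_\mu(\N)$ for the set of $f$ with $(f_1,\dots,f_k)\in\Omega$ and $\mu=0$.
\hfill$\Diamond$
\end{Def}

The condition $\mu=0$ fixes $f_0$ and leaves the other Taylor coefficients free. A property holds for \emph{generic} $f\in\V_\mu(\N)$ if, for some $s$, it holds whenever the $s$-jet of $f$ lies in a certain open and dense subset of the $s$-jets of $\V_\mu(\N)$.

\subsection{Equivalence and codimension}

We write $\E$ for the ring of smooth germs at the origin in the variables under discussion, always including the parameter, and $\m$ for its maximal ideal. A map belongs to $\m^r$ if its components do.

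Consider germs $G:\R^m\times\R\to\R^m$ with $G(0,\lambda)\equiv0$. Such a germ is a \emph{bifurcation problem} if $D_xG(0,0)$ is singular. Two germs are (contact) \emph{equivalent} if
\[
G(x,\lambda)=S(x,\lambda)\,H\big(X(x,\lambda),\Lambda(\lambda)\big),
\]
where $S$ is an invertible matrix and $(X,\Lambda)$ is a germ of diffeomorphism with $X(0,\lambda)\equiv0$ and $\Lambda(0)=0$. We impose no conditions on orientation. They are \emph{stably equivalent} if they become equivalent after adding regular variables, that is, after replacing $G(x,\lambda)$ by $(G(x,\lambda),w)$ and likewise for $H$.

Elimination of variables is a stable equivalence. Indeed, let $F=(F_1,F_2)$ depend on $(u,w,\lambda)$, with $D_wF_2(0)$ invertible, and let $w=W(u,\lambda)$ solve $F_2=0$. Taking $(u,F_2)$ as coordinates and using Hadamard's lemma shows that $F$ is stably equivalent to $F_1(u,W(u,\lambda),\lambda)$. In particular, a problem is stably equivalent to its Lyapunov--Schmidt reduction.

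The problem $G$ has \emph{finite codimension} if the ideal
\[
I(G)=\langle G_1,\dots,G_m,\ \det D_xG\rangle\subset\E
\]
contains a power of $\m$; this is a form of the usual condition of~\cite{GS85}. By the chain rule, the algebra $\E/I(G)$ is an invariant of stable equivalence. So are the corank of $D_xG(0,0)$ and the order of vanishing of $\det D_xG(0,\lambda)$. By the Nullstellensatz and Nakayama's lemma, a polynomial $G$ has finite codimension if the origin is an isolated complex zero of the generators of $I(G)$.

\begin{Def}
Let $G$ be a bifurcation problem and $\mu$ a real eigenvalue of $\N$.\\
(i) $G$ is \emph{robust} in $\N$ at $\mu$ if $f^{\N}$ is stably equivalent to $G$ for all $f\in\V_\mu(\N)$ whose $s$-jet lies in some non-empty open set, for some $s$.\\
(ii) $G$ is \emph{forced} by $\N$ at $\mu$ if $f^{\N}$ is stably equivalent to $G$ for generic $f\in\V_\mu(\N)$.
\hfill$\Diamond$
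\end{Def}

\section{Determinacy and necessary conditions}\label{sec:general}

\subsection{Determinacy}

The two lemmas below are standard, and we prove them in the form that we need. The first is Tougeron's argument~\cite{T72}, with the trivial branch kept fixed.

\begin{lemma}\label{lem:det}
Let $G$ be a bifurcation problem with $\m^d\subset I(G)$. If $p\in\m^{2d+1}$ and $p(0,\lambda)\equiv0$, then $G+p$ is equivalent to $G$.
\end{lemma}

\begin{proof}
Put $\delta=\det D_xG$, and let $M$ be the adjugate of $D_xG$. Since $\m^{2d+1}\subset\m\, I(G)^2$, we can write $p=BG+\delta^2u_1$, where the matrix $B$ and the vector $u_1$ have entries in $\m$. Hence
\[
(\Id+B)^{-1}(G+p)=G+\delta^2u,\qquad u=(\Id+B)^{-1}u_1\in\m .
\]
Taylor's formula gives $G(x+\delta Mv,\lambda)=G+\delta^2\big(v+Q(x,v,\lambda)\big)$, where $Q$ vanishes to second order in $v$. The Implicit Function Theorem solves $v+Q=u$ for $v=v(x,\lambda)\in\m$. As $\delta\in\m$, the map $X=x+\delta Mv$ is a change of coordinates, and $G+p=(\Id+B)\,G(X,\lambda)$.

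It remains to check that $X(0,\lambda)\equiv0$. Because $\lambda^d\in I(G)$, we have $\delta(0,\lambda)\ne0$ for small $\lambda\neq0$. Thus $p(0,\lambda)\equiv0$ gives $u(0,\lambda)\equiv0$, and then $v(0,\lambda)\equiv0$ by uniqueness.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $G(x,\lambda)$ be a homogeneous polynomial map of degree $d$ such that $D_xG$ is invertible at every real zero other than the origin. Let $p\in\m^{d+1}$. Then $G(\cdot,1)$ has finitely many real zeros $Y$, and near the origin the zeros of $G+p$ consist of one smooth curve $x=\lambda Y(\lambda)$, with $Y(0)=Y$, for each of them. If $Y$ lies in a subspace $\Delta$ that $G$ and $p$ leave invariant for all $\lambda$, then $Y(\lambda)\in\Delta$.
\end{lemma}

\begin{proof}
Euler's identity $D_xG(x,0)x=d\,G(x,0)$ shows that $G(x,0)\ne0$ for $x\ne0$. Hence the zeros of $G$, and those of $G+p$ near the origin, lie in a cone $|x|\le C|\lambda|$. Substituting $x=\lambda Y$ and dividing by $\lambda^d$ gives $G(Y,1)+\lambda\tilde p(Y,\lambda)=0$, with $\tilde p$ smooth and $|Y|\le C$. Now apply compactness and the Implicit Function Theorem, in $\R^m$ and in $\Delta$.
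\end{proof}

\subsection{Robust bifurcations}

\begin{prop}\label{prop:nec}
Let $G$ be robust in a network with asymmetric inputs or in a regular network. Then $G$ is stably equivalent to a polynomial problem of finite codimension with real algebraic coefficients.
\end{prop}

\begin{proof}
Let $U$ be an open set of $s$-jets, $s\ge2$, on which $f^{\N}$ is stably equivalent to $G$. Since $\nu$ is continuous, $U$ contains a jet with $f_1,\dots,f_k$ rational. Then $-f_0$ is an eigenvalue of a rational matrix, so it is algebraic. Let $E$ be the affine space of polynomials in $\V_\mu(\N)$ of degree at most $s$ with these values of $f_0,\dots,f_k$.

The space $E$ contains $\sum_{j}f_jx_j+\lambda x_0+x_0^2$, whose network map is
\[
F(x,\lambda)=Jx+\lambda x+(x_1^2,\dots,x_n^2).
\]
At a complex zero of $F$ we have $\|x\|\le\|J\|+|\lambda|$ in the maximum norm. If $|\lambda|$ is large, then $y=x/\lambda$ is bounded and $y_i(1+y_i)=-(Jy)_i/\lambda$ is small. So each $y_i$ is close to $0$ or $-1$, and $D_xF=\lambda(\Id+2\,\mathrm{diag}(y)+J/\lambda)$ is invertible. The complex algebraic set $\{F=0,\ \det D_xF=0\}$ is therefore bounded, and hence finite. Thus $d=\dim\E/I(F)$ is finite.

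The inequality $\dim\E/(I(f^{\N})+\m^{d+1})\le d$ is a lower bound on the rank of a matrix depending polynomially on $f\in E$. It holds at one point, so it holds on an open and dense subset of $E$. It implies that two consecutive ideals $I(f^{\N})+\m^j$, $0\le j\le d+1$, coincide, and so $\m^d\subset I(f^{\N})$ by Nakayama's lemma. Choose $f\in U\cap E$ in this subset with all remaining coefficients rational. Then $f^{\N}$ is the required polynomial.
\end{proof}

\section{Computing with networks with two inputs}\label{sec:modules}

\subsection{Modules}

Fix a real number $\tau_0<0$, to be chosen in Lemma~\ref{lem:first}. We treat two cases together:
\begin{equation}\label{eq:mu}
\begin{array}{lll}
\text{two asymmetric inputs:}&\mu=f_0+\sqrt{f_1f_2/\tau_0},& f_1f_2<0;\\[1mm]
\text{regular, of valency two:}&\mu=f_0+f_1/\tau_0,& f_1=f_2\ne0 .
\end{array}
\end{equation}
Let $\V$ be the set of germs $f$, of the appropriate kind, with $\mu=0$. For $f\in\V$ we have $f_0\ne0$. So $f$ is a unit times $x_0-\varphi(x_1,x_2,\lambda)$, where
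\[
\varphi=ax_1+bx_2+q_{11}x_1^2+q_{12}x_1x_2+q_{22}x_2^2+\cdots
\]
and the coefficients are smooth functions of $\lambda$. In any network, $f^{\N}=0$ is thus equivalent to the system
\begin{equation}\label{eq:cell}
x_i=\varphi(x_{\sigma_1(i)},x_{\sigma_2(i)},\lambda).
\end{equation}
Put $\tau(\lambda)=ab$ in the asymmetric case and $\tau(\lambda)=a=b$ in the regular case. In both cases the bifurcation condition gives $\tau(0)=\tau_0$.

\begin{Def}
A \emph{module} consists of \emph{terminals} $y_1,\dots,y_n$, a \emph{ground} $o$, and finitely many \emph{inner cells}. Each inner cell receives its two inputs from terminals, the ground or inner cells. One of all these cells is designated as the \emph{output}. We require that, for every $f\in\V$, the equations~\eqref{eq:cell} of the inner cells have an invertible Jacobian with respect to the inner variables at the origin.

Solving these equations expresses the output as a germ $\hat t_f(y,x_o,\lambda)$. The module \emph{computes} the family $t=(t_f)_{f\in\V}$ given by $t_f(y,\lambda)=\hat t_f(y,0,\lambda)$.
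\hfill$\Diamond$
\end{Def}

The module does not depend on $f$, although the germ it computes does. We omit $f$ and $\lambda$ from the notation. Every computable family vanishes at $y=0$. The families $0$, $y_j$ and $\varphi(y_1,y_2)$ are computable, and there are two ways of making new ones.

\emph{Composition.} The outputs of modules can be used as the terminals of another module. The resulting Jacobian is block triangular.

\emph{Feedback.} Suppose that $t(z,y)$ is computed with an inner output cell, and that $\partial_zt(0)\ne1$ for all $f\in\V$. Identifying the terminal $z$ with the output multiplies the Jacobian determinant by $1-\partial_zt(0)$. So the solution $z(y)$ of $z=t(z,y)$ is computable.

We write $t\equiv_r t'$ if $t_f-t'_f\in\m^r$ for \emph{every} $f\in\V$. Let $\C_r$ be the set of families that are congruent in this sense to a computable family. It is closed under composition. Hadamard's lemma gives the following rule, for tuples $u,u'$ of families in $\m$:
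\begin{equation}\label{eq:subst}
\text{if } t\equiv_2L \text{ with $L$ linear and } u\equiv_ru',\ \text{ then } t(u)-t(u')\equiv_{r+1}L(u-u').
\end{equation}

\subsection{Linear operations}

We first obtain linear operations to first order.

\begin{lemma}\label{lem:first}
Let $K\subset\R$ be a number field. There is an algebraic number $\tau_0<0$, with $K\subset\Q(\tau_0)$, for which $\C_2$ contains every linear form with rational coefficients. For $K=\Q$ we can take $\tau_0=-1$.
\end{lemma}

\begin{proof}
Take an algebraic integer generating $K$ and subtract a large integer from it. This gives a generator $\beta$ all of whose conjugates have negative real part. Its minimal polynomial $\beta^d+n_1\beta^{d-1}+\dots+n_d$ then has positive integer coefficients, and $\sum_in_i\beta^{-i}=-1$. Choose an odd $s$ with $2^s\ge2\sum_i n_i$, and let $\tau_0$ be the real number with $\tau_0^s=1/\beta$. For $K=\Q$ take $\beta=-1$ and $s=1$.

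Put $\psi(y_1,y_2)=\varphi(\varphi(0,y_1),\varphi(y_2,0))$ in the asymmetric case, and $\psi=\varphi$ in the regular case. In both cases $\psi\equiv_2\tau_0(y_1+y_2)$. Iterating $\psi(y,0)$ gives $\tau_0^jy\in\C_2$ for all $j\ge0$. A binary tree of copies of $\psi$ of depth $s$ gives $\beta^{-1}$ times the sum of $2^s$ arguments. For each $i$, let $n_i$ of these arguments be $\beta^{1-i}y_1$ and $n_i$ of them be $\beta^{1-i}y_2$, and let the rest be $0$. We obtain $-(y_1+y_2)\in\C_2$.

Composition now gives $-y$, $y_1+y_2$ and all integer linear forms. Finally, for $n\ge2$, feedback applied to a module for $(1-n)z+y$ gives $y/n$.
\end{proof}

From now on $\tau_0$ is as in Lemma~\ref{lem:first}, and we fix an order $R\ge3$. Addition cannot be computed beyond first order in the original coordinate, because a change of the cell coordinate conjugates $\varphi$ and with it every computable germ. We therefore let a module select a coordinate.

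Fix a computable $D(y)\equiv_22y$, and write $D=\kappa(\lambda)y+O(y^2)$, so that $\kappa(0)=2$. Since $\kappa^j\neq\kappa$ for $j\ge2$, we can solve successively for the coefficients of a germ
\[
h(y)=y+h_2(\lambda)y^2+\dots+h_{R-1}(\lambda)y^{R-1}
\quad\text{with}\quad h(D(y))\equiv_R\kappa\,h(y).
\]
This is the truncated Koenigs coordinate of $D$, and it depends on $f$.

\emph{For the rest of this section we use the coordinate $h$ in every cell.} That is, each computable $t$ is replaced by $h\big(t(h^{-1}(y_1),\dots,h^{-1}(y_n))\big)$, and $\C_r$ is defined using these families. Composition and Lemma~\ref{lem:first} are unaffected, and now $D\equiv_R\kappa y$.

The idea of the next proof is that the leading error of a module can itself be computed, and can then be subtracted.

\begin{prop}\label{prop:linear}
The set $\C_R$ contains every linear form with rational coefficients.
\end{prop}

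\begin{proof}
We show that if the statement holds for $\C_r$, with $2\le r<R$, then it holds for $\C_{r+1}$. The case $r=2$ of the hypothesis is Lemma~\ref{lem:first}. Fix computable families $A\equiv_rz_1+z_2$ and $S\equiv_rz_1-z_2$. For any given list of variables $y$, put
\[
W=\{\delta\in\C_{r+1}:\ \delta\equiv_r0\}.
\]

\noindent(i) \emph{$W$ is a vector space over $\Q$.} Let $\delta,\delta'\in W$, and let $t\equiv_2\alpha z_1+\alpha' z_2$ be computable, with $\alpha,\alpha'\in\Q$. By~\eqref{eq:subst}, $t(\delta,\delta')\equiv_{r+1}\alpha\delta+\alpha'\delta'$.

\smallskip
\noindent(ii) \emph{If $t,t'\in\C_{r+1}$ and $t\equiv_rt'$, then $t-t'\in W$.} Both $S(t,t')$ and $S(t',t')$ belong to $W$. By~\eqref{eq:subst}, their difference is congruent to $t-t'$ modulo $\m^{r+1}$. Now use (i).

\smallskip
\noindent(iii) \emph{If $t\in\C_{r+1}$ and $\delta\in W$, then $t+\delta\in\C_{r+1}$.} By (ii), $e=A(t,0)-t$ belongs to $W$, and by (i) so does $\delta-e$. By~\eqref{eq:subst},
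\[
A(t,\delta-e)\equiv_{r+1}A(t,0)+\delta-e=t+\delta .
\]

\noindent(iv) \emph{For each rational linear form $L$ there is a linear form $L'$, with real coefficients depending on $f$, such that $L+\lambda^{r-1}L'\in\C_{r+1}$.} Take a computable $t\equiv_rL$. Since $t$ vanishes at $y=0$, we have
\[
t\equiv_{r+1}L+e_1+\dots+e_r,
\]
where $e_j$ is $\lambda^{r-j}$ times a form of degree $j$ in $y$. Write $Dy=(D(y_1),\dots,D(y_n))$. As $D\equiv_{r+1}\kappa y$ and $\kappa(0)=2$,
\[
t(Dy)\equiv_{r+1}\kappa L+\sum_j2^je_j,\qquad D(t(y))\equiv_{r+1}\kappa L+2\sum_je_j .
\]
By (ii), $\sum_{j\ge2}(2^j-2)e_j\in W$. The substitution $y\mapsto Dy$ preserves $W$ and multiplies $e_j$ by $2^j$ modulo $\m^{r+1}$. Hence $\sum_{j\ge2}2^{ij}(2^j-2)e_j\in W$ for all $i\ge0$. Inverting a rational Vandermonde matrix and using (i), we get $e_j\in W$ for every $j\ge2$. By (iii), $L+e_1\in\C_{r+1}$.

\smallskip
\noindent(v) \emph{Removal of the term $\lambda^{r-1}L'$.} Let $t=y_1+y_2+\lambda^{r-1}L'(y_1,y_2)$ be given by (iv). By (ii), both $t(y_1,0)-y_1$ and $t(0,y_2)-y_2$ belong to $W$. Their sum is $\lambda^{r-1}L'$, so $y_1+y_2\in\C_{r+1}$ by (i) and (iii).

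Next let $t=-y+\lambda^{r-1}L'(y)$ be given by (iv). Addition is now available, so $t+y=\lambda^{r-1}L'\in W$, and $-y\in\C_{r+1}$ by (iii). Finally, for $t=y/n+\lambda^{r-1}L'(y)$ we get $nt-y=n\lambda^{r-1}L'\in W$, and so $y/n\in\C_{r+1}$. These three operations generate all rational linear forms.
\end{proof}

\subsection{Polynomial operations}

Put
\begin{equation}\label{eq:c}
\eps=\tau(\lambda)-\tau_0,\qquad c=c(\lambda)=2b\,q_{11}+(1-a)\,q_{12},
\end{equation}
where $q_{11}$ and $q_{12}$ are the coefficients of $\varphi$ in the original coordinate.

\begin{prop}\label{prop:poly}
Let $g(X,\eps)$ be a polynomial with coefficients in $K$ such that $g(0,\eps)\equiv0$. Then $c^{-1}g(cy,\eps)\in\C_R$.
\end{prop}

Note that $c^{-1}g(cy,\eps)$ is polynomial in $c$, so it is defined even if $c(0)=0$.

\begin{proof}
By Proposition~\ref{prop:linear}, $\C_R$ is a vector space over $\Q$. For $t\in\C_R$, let $t^{[j]}$ be its Taylor term of degree $j$ in $y$, whose coefficients are functions of $\lambda$. Then $t(ny)\equiv_R\sum_{j=1}^{R-1}n^jt^{[j]}$ for $n=1,\dots,R-1$. Inverting a Vandermonde matrix shows that $t^{[j]}\in\C_R$.

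Apply this to $\varphi(y,0)$, $\varphi(0,y)$ and $\varphi(y,y)$, written in the coordinate $h$. We find that $\C_R$ contains $ay$, $by$, $\tilde q_{11}y^2$ and $\tilde q_{12}y^2$, where
\[
\tilde q_{11}=q_{11}+h_2\,a(a-1),\qquad \tilde q_{12}=q_{12}+2h_2\,ab
\]
are the quadratic coefficients in that coordinate. In the combination $2b\tilde q_{11}+(1-a)\tilde q_{12}$ the terms in $h_2$ cancel, and what remains is $c$. So $\C_R$ contains $cy^2$ and, by polarization, $cy_1y_2$. It also contains $\tau y$. By composition, it contains $P(\tau)c^{|\alpha|-1}y^\alpha$ for every $P\in\Q[\tau]$ and every multi-index $\alpha\ne0$.

Let $q$ be the minimal polynomial of $\tau_0$. The substitution $\tau=\tau_0+\eps$ defines an injective map
\[
\Q[\tau]/(q^R)\longrightarrow\Q(\tau_0)[\eps]/(\eps^R),
\]
since $\tau_0$ is a simple root of $q$. Both sides have dimension $R\deg q$ over $\Q$, so the map is onto. Thus every element of $K[\eps]$ agrees with some $P(\tau)$ modulo $\eps^R$, and $\eps^R\in\m^R$.
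\end{proof}

\section{The classification}\label{sec:class}

\subsection{Closing the loops}

We now obtain a network by feeding the outputs of modules back into their terminals and their ground.

\begin{prop}\label{prop:real}
Let $G:\R^m\times\R\to\R^m$ be a polynomial bifurcation problem with coefficients in $K$, and let $R\ge3$. In each of the cases~\eqref{eq:mu} there is a strongly connected network $\N$ that has $\mu$ as a real eigenvalue and has the following property. For generic $f\in\V_\mu(\N)=\V$, the map $f^{\N}$ is stably equivalent to $G+p$, where $p\in\m^R$ depends on $f$ and vanishes on the trivial branch.
\end{prop}

\begin{proof}
(i) \emph{The network.} We may assume that in each module every inner cell lies on a directed path from a terminal or the ground to the output. Indeed, cells with no path to the output can be deleted. Cells that are not reached from a terminal or the ground have value $0$, and can be replaced by the ground. The Jacobian is block triangular with respect to either set of cells, so it stays invertible.

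Fix such modules for addition and negation modulo $\m^R$. Their outputs are inner cells, and they are reached from each terminal, because the corresponding partial derivatives are non-zero. By Proposition~\ref{prop:poly} there are modules $T_1,\dots,T_m$ computing families $t_j$ that satisfy, in the coordinate $h$,
\begin{equation}\label{eq:tj}
t_j\equiv_Ry_j+c^{-1}G_j(cy,\eps).
\end{equation}
Let the last operation in each $T_j$ be the addition of $0$. Its output is then an inner cell that is reached from the ground.

Let $Z$ be a module that forms $\sum_j(y_j-y_j)$ by additions and negations. It computes a family $z\equiv_R0$, and its output is reached from every $y_j$. The derivative $\rho=\partial\hat z/\partial x_o$ at the origin is a rational function of $a(0)$ and $b(0)$. So it is a rational function on the hyperbola $a(0)b(0)=\tau_0$ in the asymmetric case, and a constant in the regular case. If $\rho$ is identically $1$, append to $Z$ a new output cell that takes both inputs from the old one. We still have $z\equiv_R0$, and $\rho$ becomes $a(0)+b(0)$. In either event, $\rho\ne1$ for generic $f$.

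Take the modules $T_1,\dots,T_m,Z$ with disjoint inner cells and with common terminals and ground. Identify $y_j$ with the output of $T_j$, and $o$ with the output of $Z$. The result is a network $\N$ with two inputs per cell. Every cell lies on a path that starts and ends in $\{y_1,\dots,y_m,o\}$, and there are paths from $o$ to each $y_j$ and back. So $\N$ is strongly connected.

\smallskip
\noindent(ii) \emph{Reduction.} Impose the non-degeneracy conditions
\begin{equation}\label{eq:nondeg}
\tau'(0)\ne0,\qquad c(0)\ne0,\qquad\rho\ne1 .
\end{equation}
They hold for generic $f$. Indeed, $\tau'(0)$ is a non-constant affine function of $\partial^2f/\partial x_0\partial\lambda$, and $c(0)$ is a non-constant affine function of $\partial^2f/\partial x_1^2$, because $b(0)\ne0$.

Consider the equations~\eqref{eq:cell} of all inner cells, together with the equations stating that $y_j$ and $x_o$ equal the corresponding outputs. Eliminating $y$ and $x_o$ gives the equilibrium equations of $\N$. Eliminating the inner variables instead gives, in the original coordinate,
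\[
y_j-\hat t_j(y,x_o)=0,\qquad x_o-\hat z(y,x_o)=0 .
\]
Write $\hat z=z(y)+x_ow(y,x_o)$, where $w(0)=\rho\ne1$. The last equation then has a solution $x_o=\xi(y,\lambda)$, and $\xi=z/(1-w)\in\m^R$. So $f^{\N}$ is stably equivalent to the map with components $y_j-\hat t_j(y,\xi)$, and $\hat t_j(y,\xi)\equiv_Rt_j(y)$.

Replacing these components by $h(y_j)-h(\hat t_j(y,\xi))$ multiplies each of them by a unit. By~\eqref{eq:nondeg}, we can take $X_j=c\,h(y_j)$ as new variables and $\eps$ as new parameter. After multiplication by $-c$, equation~\eqref{eq:tj} shows that the map becomes $G(X,\eps)+p(X,\eps)$ with $p\in\m^R$. All steps preserve the trivial branch, so $p(0,\eps)\equiv0$.

\smallskip
\noindent(iii) \emph{The eigenvalue.} Since $D_XG(0,0)$ is singular, $J$ is singular for generic $f\in\V$, and by continuity for all $f\in\V$. Hence $\mu$ is a real eigenvalue of $\N$.
\end{proof}

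\begin{rem}\label{rem:simple}
If $\N$ only has to be connected, we can let $Z$ be a single cell with both inputs from the ground. Then $o$ becomes a cell with two loops, $\rho=a(0)+b(0)$ and $\xi=0$. We use this variant in Section~\ref{sec:case}.
\hfill$\Diamond$
\end{rem}

\subsection{The list of generic bifurcations}

\begin{thm}\label{thm:main}
For a bifurcation problem $G$, the following are equivalent:\\
(i) $G$ is robust in some network with any number of asymmetric inputs, or in some regular network of any valency.\\
(ii) $G$ has finite codimension and is stably equivalent to a polynomial problem with real algebraic coefficients.\\
(iii) $G$ is forced by a strongly connected network with two asymmetric inputs.\\
(iv) $G$ is forced by a strongly connected regular network of valency two.

In (iii) and (iv), the critical eigenvalue generically has geometric multiplicity equal to the corank of $D_xG(0,0)$, and algebraic multiplicity equal to the order of vanishing of $\det D_xG(0,\lambda)$.
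\end{thm}

\begin{proof}
Each of (iii) and (iv) implies (i), and (i) implies (ii) by Proposition~\ref{prop:nec}.

Assume (ii). We may suppose that $G$ is itself a polynomial with coefficients in a real number field $K$, and that $\m^d\subset I(G)$ with $d\ge1$. Apply Proposition~\ref{prop:real} with $R=2d+1$. For generic $f$, the map $f^{\N}$ is stably equivalent to $G+p$, which is equivalent to $G$ by Lemma~\ref{lem:det}. This proves (iii) and (iv).

The corank is an invariant of stable equivalence, which gives the geometric multiplicity. For the algebraic multiplicity, take $f=\tilde f+\lambda x_0$ with $\tilde f$ generic and independent of $\lambda$. Then~\eqref{eq:nondeg} holds, and $D_xf^{\N}(0,\lambda)=J+\lambda\Id$. So $\det(J+\lambda\Id)$ and $\det D_xG(0,\lambda)$ vanish to the same order.
\end{proof}

\begin{exam}
The restriction on the coefficients is a real one. The problems $x(x-\lambda)(x-\beta\lambda)$, $\beta>1$, have finite codimension. They are pairwise not stably equivalent, since the ratio $\beta$ of the slopes of the two non-trivial branches is an invariant. By Theorem~\ref{thm:main}, only countably many of them are robust in a network, and all those with $\beta$ algebraic are forced by one.
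\hfill$\Diamond$
\end{exam}

\begin{cor}\label{cor:forms}
Each of the following is the generic behaviour at a real eigenvalue of some strongly connected network with two asymmetric inputs, and of some strongly connected regular network of valency two.\\
(i) The eigenvalue is simple and the normal form is $\lambda x-x^r$, for any given $r\ge2$.\\
(ii) The eigenvalue has geometric multiplicity one, and the growth rates $\|x\|\asymp|\lambda|^{\theta}$ of the non-trivial branches are exactly those with $\theta$ in a given non-empty finite set of positive rationals.\\
(iii) The eigenvalue has geometric multiplicity one and algebraic multiplicity two, and there is no non-trivial equilibrium near the bifurcation point.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to
\[
\lambda x-x^r,\qquad x\prod_j(x^{q_j}-\lambda^{p_j}),\qquad x(x^2+\lambda^2),
\]
where the $p_j/q_j$ are the given rationals. For small complex $\lambda\ne0$, each of these polynomials has only simple roots in $x$, and for $\lambda=0$ its only root is $x=0$. So each has finite codimension. Stable equivalence fixes the trivial branch, and hence preserves growth rates.
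\end{proof}

\begin{rem}
Two inputs are necessary. A connected network with one input is a ring, of length $n$ say, with trees attached. Its real eigenvalues are among $f_0\pm f_1$ and $f_0$. At $f_0\pm f_1$, the equilibrium equations reduce to the fixed point equation for the $n$th iterate of a generic map of the line with multiplier $\pm1$. The bifurcation is then transcritical or a pitchfork. If $f_0$ is simple, there is one cell outside the ring, and the reduced equation $f(x,0,\lambda)=0$ is generically transcritical. So $\lambda x-x^4$ is not robust in any such network.
\hfill$\Diamond$
\end{rem}

\section{Case study: the synchrony of the branches}\label{sec:case}

Contact equivalence does not record synchrony, but our construction allows us to control it. In this section the networks have two asymmetric inputs, $K=\Q$, $\tau_0=-1$ and $\mu=f_0+\sqrt{-f_1f_2}$.

\subsection{Prescribing the bifurcating patterns}

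The \emph{pattern} of a point of $\R^m$ is the partition of $\{1,\dots,m\}$ into sets of indices with equal coordinates.

\begin{thm}\label{thm:patterns}
Let $\mathcal S$ be any set of partitions of $\{1,\dots,m\}$. There is a connected network $\N$ with two asymmetric inputs, with eigenvalue $\mu$ and with $m$ distinguished cells, such that:\\
(i) Every partition $P$ is induced on the distinguished cells by a synchrony subspace $\Delta_P$ of $\N$.\\
(ii) For generic $f\in\V_\mu(\N)$, the non-trivial equilibria near the origin form finitely many smooth branches. Each branch has a constant pattern $P$ on the distinguished cells and lies in $\Delta_P$. The patterns that occur are exactly the members of $\mathcal S$.
\end{thm}

\begin{proof}
We first construct a smooth model, then approximate it by a polynomial, and finally realize the polynomial. We use repeatedly that a map with components $\gamma(X_i,X,\eps)$, for a single function $\gamma$, leaves every polydiagonal of $\R^m$ invariant.

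For $P\in\mathcal S$, choose $Y^P\in\R^m\setminus\{0\}$ with pattern $P$, and small disjoint closed balls $B_P$ around these points, not containing $0$. Choose a smooth function $\chi_P$ supported in $B_P$ such that the equation $s=\chi_P(sY^P)$ has exactly two non-zero solutions, both simple. The map
\[
\Gamma(Y)=Y-\sum_P\chi_P(Y)\,Y^P
\]
vanishes exactly at $0$ and at the two corresponding points $sY^P$ for each $P$. All these zeros are non-degenerate, since $\det D\Gamma=1-\frac{d}{ds}\chi_P(sY^P)$ at $sY^P$.

As the balls are small, there are smooth compactly supported functions $\pi_P:\R\to\R$ with $\pi_P(Y_i)=Y^P_i$ for all $Y\in B_P$ and all $i$. Put
\[
\gamma(X_0,X,\eps)=X_0-\eps\sum_P\chi_P(X/\eps)\,\pi_P(X_0/\eps),\qquad\gamma(X_0,X,0)=X_0 .
\]
This function is smooth away from the origin of $\R^{m+2}$, odd, and homogeneous of degree one. Also $\gamma(0,0,\eps)=0$ and $\Gamma_i(Y)=\gamma(Y_i,Y,1)$.

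Approximate $\gamma$ on the unit sphere, in the $C^1$ topology, by an odd polynomial $g$ with rational coefficients. Multiplying its terms by powers of the squared norm makes $g$ homogeneous of some odd degree $d\ge3$. Subtracting a small multiple of $\eps^d$ gives $g(0,0,\eps)=0$. Put $G_i(X,\eps)=g(X_i,X,\eps)$.

On the unit sphere of $\R^{m+1}$, the functions $G_i/\|(X_i,X,\eps)\|^{d-1}$ are $C^1$-close to $\gamma(X_i,X,\eps)$. So, for a good enough approximation, $G$ satisfies the hypothesis of Lemma~\ref{lem:hom}, and $G(\cdot,1)$ has one zero near each zero of $\Gamma$ and no others. Corresponding zeros have the same pattern. Indeed, equalities between coordinates persist by the Implicit Function Theorem applied in an invariant polydiagonal, and inequalities persist by continuity.

Take $R=d+1$, and let $T$ be a module with terminals $y_0,\dots,y_m$ for $y_0+c^{-1}g(cy_0,cy,\eps)$. Construct $\N$ as in Proposition~\ref{prop:real} and Remark~\ref{rem:simple}, taking for $T_i$ a copy of $T$ with $y_0=y_i$. The distinguished cells are $y_1,\dots,y_m$. Define $\Delta_P$ by equating corresponding cells of $T_i$ and $T_j$ whenever $i$ and $j$ lie in the same part of $P$. Equal cells then receive equal inputs, which proves (i).

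Since all $T_i$ are copies of one module, the reduced map $G+p$ has components $\tilde g(X_i,X,\eps)$ for a single germ $\tilde g$. So it leaves all polydiagonals invariant. By Lemma~\ref{lem:hom}, its non-trivial zeros form finitely many smooth branches of constant pattern, and the set of these patterns is $\mathcal S$. As $X_i=c\,h(y_i)$, the patterns of $X$ and $y$ agree. If $y_i=y_j$, the inner cells of $T_i$ and $T_j$ solve the same equations and so are equal. Hence a branch with pattern $P$ lies in $\Delta_P$.
\end{proof}

\subsection{Deciding whether a branch exists}

For three cells, the criteria of~\cite{ADS} depend on the synchrony lattice, the eigenvalues and a few non-degeneracy conditions. The next result shows that, unless $\mathrm{P}=\mathrm{NP}$, no criterion valid for all numbers of cells can be evaluated in polynomial time.

\begin{thm}\label{thm:np}
The following problem is NP-hard. Given a connected network $\N$ with two asymmetric inputs that has the eigenvalue $\mu=f_0+\sqrt{-f_1f_2}$, decide whether $f^{\N}$ has a non-trivial bifurcation branch for generic $f\in\V_\mu(\N)$.
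\end{thm}

\begin{proof}
We reduce from the Partition problem, which is NP-complete~\cite{K72}. It asks, for positive integers $w_1,\dots,w_m$, whether $\sum_i\pm w_i=0$ for some choice of signs. Consider the homogeneous cubic map in the variables $x_0,\dots,x_m,\lambda$ given by
\begin{align*}
G_i&=x_i\,(x_i^2-x_0^2+\lambda^2),\qquad i=1,\dots,m,\\
G_0&=x_0\Big(\lambda^2+\sum_{i=1}^m(x_0^2-x_i^2)+\Big(\sum_{i=1}^mw_ix_i\Big)^2-\tfrac12x_0^2\Big).
\end{align*}
A real zero with $x_0=0$ has $x=0$, and there $D_xG=\lambda^2\Id$.

Consider a real zero with $x_0\ne0$. Each $x_0^2-x_i^2$ equals $x_0^2$ or $\lambda^2$. If some $x_i$ were $0$, the bracket in $G_0$ would be positive. So $x_i=\pm u$ for all $i\ge1$, where $u^2=x_0^2-\lambda^2>0$. In terms of the integer $S=\sum_i\pm w_i$, the bracket equals
\[
(m+\tfrac12)\lambda^2+(S^2-\tfrac12)u^2 .
\]
It vanishes exactly when $S=0$ and $u^2=(2m+1)\lambda^2$. Thus $G$ has non-trivial real zeros if and only if the Partition instance is solvable.

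At such a zero, a vector $v$ in the kernel of $D_xG$ satisfies $x_iv_i=x_0v_0$ for all $i$. The equation coming from $G_0$ then reads $x_0^2v_0=0$, so $v=0$. Hence Lemma~\ref{lem:hom} applies, with $d=3$.

Construct $\N$ as in Proposition~\ref{prop:real} and Remark~\ref{rem:simple}, with $R=4$. For generic $f$, it has a non-trivial branch if and only if the instance is solvable. The modules $T_j$ can be composed from six fixed modules, for $y_1+y_2$, $-y$, $2y$, $y/2$, $\eps y$ and $cy_1y_2$. Using the binary expansions of the $w_i$, the network is constructed in polynomial time.
\end{proof}

\section{Conclusions}

Taken over all networks with asymmetric inputs, the robust codimension-one steady-state bifurcations from a fully synchronous equilibrium are exactly the bifurcation problems of finite codimension defined over the real algebraic numbers. All of them already occur in strongly connected networks with two inputs, and regular networks give the same list. The short lists found for three cells therefore reflect the number of cells, rather than the number or the type of the inputs. With no bound on the number of cells, the bifurcating patterns are arbitrary, and deciding their existence for a given network is NP-hard.

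Our results concern the set of equilibria. They say nothing about stability, and in the networks constructed here the trivial branch may be unstable on both sides of the bifurcation. The networks are also large, and we have not tried to make them small. Two natural questions remain: whether the critical eigenvalue can always be made the first to cross the imaginary axis, and which part of the list survives when the cells have dimension greater than one, as in~\cite{St14,GNR25}.

\end{document}
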